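\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\id}{\operatorname{id}}

\title[The $V$-monoid of a weighted Leavitt path algebra]{An elementary computation of the $V$-monoid of a weighted Leavitt path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S88, 16S10, 16D40, 16E60}
\keywords{Weighted Leavitt path algebra, projective module, hereditary ring}

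\begin{document}

\begin{abstract}
We give a short, self-contained proof of Preusser's theorem that describes the $V$-monoid of the Leavitt path algebra of a row-finite weighted graph and shows that the algebra is hereditary when the graph is finite. The proof uses linear algebra in place of Bergman's theory of coproducts of rings.
\end{abstract}

\maketitle

\section{Introduction}
R. Hazrat \cite{hazrat13} attached to a field $K$ and a weighted graph $(E,w)$ an algebra $L_K(E,w)$, its weighted Leavitt path algebra. The ordinary Leavitt path algebras arise when all weights are $1$, and the Leavitt algebras $L_K(m,n)$ arise from graphs with one vertex. A survey of the subject is \cite{overview}.

The isomorphism classes of finitely generated projective modules over an algebra $A$ form a monoid $V(A)$ under direct sum. Correcting \cite[Theorem 5.21]{hazrat13}, R. Preusser \cite[Theorem 14]{preusser} proved that $V(L_K(E,w))$ is naturally isomorphic to an explicitly presented monoid $M(E,w)$, and that $L_K(E,w)$ is hereditary if $E$ is finite. For recent work on this monoid see \cite{goswami}.

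Preusser reduces to finite graphs by direct limits, identifies $L_K(E,w)$ with the last term of a tower of universal ring constructions, and applies two theorems of G. Bergman \cite[Theorems 5.1, 5.2]{bergman74} at the successive stages. Most of the difficulty lies in these theorems, which rest on the structure theory of modules over coproducts \cite{bergman-modules}. The later treatments known to us, for hypergraphs \cite{hypergraphs}, for bi-separated graphs \cite{mohan} and in the graded setting \cite{dhn}, also depend on Bergman's machinery. So does the standard computation for $L_K(m,n)$, as is stressed in \cite{abrams-hazrat}.

Here we prove the full theorem without quoting any of these results, and without normal forms or direct limits. There are two ideas. First, a module over $L_K(E,w)$ gives, at each vertex that emits edges, a vector space with two direct sum decompositions. Intersecting their partial sums yields a Morita equivalence with the algebra $B$ that freely realises a \emph{bipartite} presentation of $M(E,w)$. Second, $V(B)$ can be computed by choosing a basis of least possible degree. Because the presentation is bipartite, a degree that drops must drop by at least two, and this makes the argument short.

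The ingredients have the following antecedents. For graphs in which all edges leaving a vertex have the same weight, $B$ and the Morita equivalence are due to P. Ara \cite{ara}. Related equivalences are studied in \cite{moves}. Our cutting of a triangular matrix whose inverse is oppositely triangular resembles the state-space realisations of system theory \cite{vaidyanathan}. The description of $V(B)$ and the fact that $B$ is hereditary are known consequences of Bergman's theorems \cite{bergman74,ara-goodearl,hypergraphs}, so for these we contribute only the proofs. Lowering the degrees of generators goes back to Nielsen's method and to Cohn's weak algorithm \cite{cohn}; compare also \cite{hog}. Our two changes of basis correspond to the transvections and transfers of \cite{bergman-modules}. The map $\partial$ in Lemma \ref{lemcancel} is a version of Fox's derivative \cite{fox}, and derivations were applied to universal constructions in \cite{bergman-dicks}.

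Sections 2 and 3 contain conventions and definitions. Section 4 treats the algebras of bipartite presentations, and Section 5 deduces Preusser's theorem. Section 6 illustrates the two ideas by examples.

\section{Notation}
We fix a field $K$ and write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Each algebra $A$ below comes with a set $X$ of pairwise orthogonal idempotents such that $A=\bigoplus_{x,y\in X}xAy$. A \emph{module} is a right module $N$ with $N=\bigoplus_{x\in X}Nx$. For finite $X$ these are the usual unital modules. An element of $Nx$ is called \emph{homogeneous}, with \emph{label} $x$. The $j$-th entry of a row $z$ is $z_j$, and maps are applied to rows entrywise.

Since $\Hom_A(xA,N)=Nx$, the finitely generated projective modules are the direct summands of finite direct sums of modules $xA$. Homomorphisms between such sums are given by matrices. Hence $[\epsilon]\mapsto[\epsilon A^n]$ identifies the monoid of equivalence classes of idempotent matrices over $A$ with the monoid of isomorphism classes of finitely generated projective modules (cf. \cite[\S3.2]{abrams-ara-molina}). We call both $V(A)$. An algebra homomorphism acts on $V$ through the entries of matrices. An equivalence of module categories preserves direct sums, projectivity and finite generation, so it induces an isomorphism of $V$-monoids.

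\section{Weighted Leavitt path algebras}

\begin{definition}
A \emph{weighted graph} $(E,w)$ consists of a set $E^0$ of vertices, a set $E^1$ of edges, source and range maps $s,r:E^1\to E^0$, and a weight map $w:E^1\to\N$. We always require it to be \emph{row-finite}, meaning that each $s^{-1}(v)$ is finite. The distinct weights of the edges in $s^{-1}(v)$ are denoted by $w_1(v)<\dots<w_{k_v}(v)$, where $k_v\geq0$. We put $w_0(v)=0$ and $w(v)=w_{k_v}(v)$.

The morphisms between weighted graphs are the \emph{complete} homomorphisms. These are the graph homomorphisms $\phi$ that preserve weights, are injective on vertices, and map $s^{-1}(v)$ bijectively onto $s^{-1}(\phi(v))$ whenever $v$ emits an edge.
\end{definition}

\begin{definition}\label{defL}
The algebra $L_K(E,w)$ is generated by pairwise orthogonal idempotents $v\in E^0$ and elements
\[e_i=s(e)e_ir(e),\qquad e_i^*=r(e)e_i^*s(e)\qquad(e\in E^1,\ 1\leq i\leq w(e)),\]
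subject to the following relations. Put $e_i=e_i^*=0$ for $i>w(e)$. For each vertex $v$ that emits an edge, the matrices $A_v=(e_i)_{i,e}$ and $A_v^*=(e_i^*)_{e,i}$, indexed by $1\leq i\leq w(v)$ and $e\in s^{-1}(v)$, satisfy
\[A_vA_v^*=\diag(v,\dots,v),\qquad A_v^*A_v=\diag(r(e))_{e\in s^{-1}(v)}.\]
\end{definition}

\begin{remark}\label{remop}
A morphism $\phi$ induces an algebra homomorphism with $v\mapsto\phi(v)$, $e_i\mapsto\phi(e)_i$ and $e_i^*\mapsto\phi(e)_i^*$, so $L_K$ is a functor. Fixing the vertices and interchanging $e_i$ with $e_i^*$ defines an isomorphism $L_K(E,w)\cong L_K(E,w)^{\mathrm{op}}$.
\end{remark}

\section{The algebra of a bipartite presentation}

\begin{definition}\label{defB}
A \emph{bipartite presentation} $\Pi$ consists of a set $X$, divided into \emph{even} and \emph{odd} elements, and a family of relations
\[a_1+\dots+a_m=b_1+\dots+b_n\qquad(m,n\geq1)\]
with all $a_i\in X$ even and all $b_j\in X$ odd. It presents an abelian monoid $M(\Pi)$. The algebra $B=B(\Pi)$ is generated by pairwise orthogonal idempotents $x\in X$ and, for each relation, the entries of an $m\times n$ matrix $H$ and an $n\times m$ matrix $H^*$, subject to
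\begin{gather*}
H_{ij}=a_iH_{ij}b_j,\qquad H^*_{ji}=b_jH^*_{ji}a_i,\\
HH^*=\diag(a_1,\dots,a_m),\qquad H^*H=\diag(b_1,\dots,b_n).
\end{gather*}
Let $\cH$ be the set of all these matrices, starred or not, and put $H^{**}=H$.
\end{definition}

For a $B$-module $N$ and a relation as above, consider the spaces of rows
\[N_H=Na_1\times\dots\times Na_m,\qquad N_{H^*}=Nb_1\times\dots\times Nb_n.\]
To give a module is to give vector spaces $Nx$ and, for each pair $\{H,H^*\}$, an \emph{arbitrary} linear isomorphism $N_H\to N_{H^*}$, $y\mapsto yH$. The matrix $H^*$ acts as its inverse. In particular there is a module in which every $Nx$ has countably infinite dimension, so no $x$ is zero in $B$.

This freedom makes extensions easy to describe. Let $Y,Z$ be modules. Select one matrix $H$ from each pair, together with a linear map $\eta_H:Y_{H^*}\to Z_{H^*}$. The mutually inverse maps
\begin{equation}\label{eqext}
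(y,z)H=\big(yH,\ zH+\eta_H(yH)\big),\qquad (y,z)H^*=\big(yH^*,\ (z-\eta_H(y))H^*\big)
\end{equation}
define a module $Y\oplus_\eta Z$ on the spaces $Yx\oplus Zx$. Every module $C\supseteq Z$ with $C/Z=Y$ is of this form, as one sees by choosing a linear complement to each $Zx$ in $Cx$.

\begin{lemma}\label{lemher}
Every submodule $P'$ of a projective $B$-module $P$ is projective.
\end{lemma}
\begin{proof}
Let $g:P'\to Z$ and $\pi:Z'\to Z$ be homomorphisms, with $\pi$ surjective. The pushout of $g$ and the inclusion $P'\subseteq P$ has the form $Y\oplus_\eta Z$ with $Y=P/P'$. Lift each $\eta_H$ along $\pi$ to a linear map $\eta'_H$. Then $\id\oplus\pi:Y\oplus_{\eta'}Z'\to Y\oplus_\eta Z$ is a surjective homomorphism, so the canonical map $P\to Y\oplus_\eta Z$ lifts along it. This lift sends $P'$ into $Z'$, and its restriction to $P'$ lifts $g$.
\end{proof}

\begin{definition}
A \emph{basis} of a module $F$ is a finite family of elements $u_i\in Fx_i$ such that $\bigoplus_i x_iB\to F$, $(c_i)\mapsto\sum_i u_ic_i$, is an isomorphism. Its \emph{type} is $\sum_i x_i\in M(\Pi)$.

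Suppose that each member of a basis is given a \emph{height} in $\N_0$, of the same parity as its label. Put $F^d=D^d(F)=0$ for $d<0$, and define recursively
\begin{align*}
D^d(F)&=F^{d-2}+\Span\{\text{entries of }zH\mid H\in\cH,\ z\in F^{d-1}_H\},\\
F^d&=D^d(F)+\Span\{\text{members of height }d\},
\end{align*}
where $F^c_H$ is the space of rows in $F_H$ with all entries in $F^c$. The \emph{degree} of a homogeneous $y\neq0$ is the least $d$ with $y\in F^d$, and $\deg0=-\infty$.
\end{definition}

Both $F^d$ and $D^d(F)$ are spanned by homogeneous elements whose labels have the parity of $d$. Every nonzero homogeneous element has a degree, of the same parity as its label, because the basis generates $F$. The space $D^d(F)$ lies in the submodule generated by the members of height less than $d$. Consequently,
\begin{equation}\label{eqcount}
\text{the members of height $d$ and label $x$ form a $K$-basis of }F^dx/D^d(F)x.
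\end{equation}

We use two ways of changing a basis. Neither changes its type.
\begin{itemize}
\item \emph{Exchange.} Homogeneous elements of $F^d$ that are linearly independent modulo $D^d(F)$ can replace equally many members of height $d$ with the same labels. Indeed, apply Steinitz exchange in \eqref{eqcount}. The resulting substitution is invertible, since it is an invertible scalar matrix for each label, followed by adding multiples of members of smaller height.
\item \emph{Swap.} If the entries of $z\in F_H$ are distinct members of a basis, they can be replaced by the entries of $zH$. Indeed, $H$ has the inverse $H^*$.
\end{itemize}

By linearity, each element of $D^{d+1}(F)$ is congruent modulo $F^{d-1}$ to a finite sum $\sum_{H,j}(z_{H,j}H)_j$ with $z_{H,j}\in F^d_H$. Here $H$ runs through $\cH$ and $j$ through the columns of $H$. The next lemma says when the degree of such a sum drops.

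\begin{lemma}\label{lemcancel}
Let $z_{H,j}\in F^d_H$ be almost all zero. If $\sum_{H,j}(z_{H,j}H)_j\in F^{d-1}$, then $z_{H,j}H\in F^{d-1}_{H^*}$ for all $H$ and $j$.
\end{lemma}
\begin{proof}
Suppose that $z_{G,k}G\notin F^{d-1}_{G^*}$. Take a module $Z$ with all $Zx\neq0$. Choose a linear map $\eta_G:F_{G^*}\to Z_{G^*}$ that vanishes on $F^{d-1}_{G^*}$ but not on $z_{G,k}G$, and whose values are zero outside the $k$-th entry. Since $z_{G,k}\neq0$, the labels occurring in $F_{G^*}$ have the parity of $d-1$. Hence all $z_{G^*,j}$ are zero, and $\eta_G$ vanishes on $F^c_{G^*}$ for every $c\leq d$.

Put $\eta_H=0$ for the other pairs. The homomorphism $F\to F\oplus_\eta Z$ that sends each member $u$ of the basis to $(u,0)$ has the form $y\mapsto(y,\partial y)$. By \eqref{eqext},
\[\partial(yG)=(\partial y)G+\eta_G(yG),\qquad\partial(yG^*)=(\partial y-\eta_G(y))G^*,\]
and $\partial(yH)=(\partial y)H$ for all other $H\in\cH$. Induction on $c$ gives $\partial F^c=0$ for $c\leq d$. Applying $\partial$ to the given sum, we obtain the contradiction
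\[0=\sum_j\eta_G(z_{G,j}G)_j=\eta_G(z_{G,k}G)_k\neq0.\qedhere\]
\end{proof}

\begin{lemma}\label{lemreduce}
Let $F$ have a basis with heights, let $P$ have a basis, and let $f:P\to F$ be a homomorphism. Then $P$ has a basis of the same type with the following property. Let $Q$ be the submodule generated by the members $u$ with $f(u)\neq0$, and give each of them the height $\deg f(u)$. Then $\deg f(y)=\deg y$ for all homogeneous $y\in Q$.
\end{lemma}
\begin{proof}
For a basis of $P$, let $n_d$ be the number of members $u$ with $\deg f(u)=d$. Compare the sequences $(n_0,n_1,\dots)$ at the last place where they differ. This is a well-ordering of the finitely supported sequences. Among the bases of the given type, choose one with the least sequence.

Clearly $f(Q^d)\subseteq F^d$ for all $d$. Suppose that $\deg f(y)<\deg y=d$ for some homogeneous $y\in Q$, and take $d$ minimal. By parity, $f(y)\in F^{d-2}$.

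We have $y\in D^d(Q)$, since otherwise exchanging a member of height $d$ for $y$ would lower the sequence. So $y\equiv\sum(z_{H,j}H)_j$ modulo $Q^{d-2}$, with $z_{H,j}\in Q^{d-1}_H$. Apply $f$ and Lemma \ref{lemcancel}. As $y\notin Q^{d-2}$, one of the rows $z=z_{H,j}$ satisfies
\begin{equation}\label{eqz}
z\in Q^{d-1}_H,\qquad f(zH)\in F^{d-2}_{H^*},\qquad zH\notin Q^{d-2}_{H^*}.
\end{equation}

The entries of $z$ are linearly dependent modulo $D^{d-1}(Q)$. Otherwise we could exchange them into the basis and then swap them for the entries of $zH$. This would replace some members of height $d-1$ by elements whose images lie in $F^{d-2}$, and again lower the sequence. Since $z=(zH)H^*$, we can write the dependence as
\[\sum_i\big(\lambda_i(zH)H^*\big)_i-\sum_{G,k}(t_{G,k}G)_k\in Q^{d-3},\]
with $t_{G,k}\in Q^{d-2}_G$ and scalars $\lambda_i$ not all zero.

Fix $i$ with $\lambda_i\neq0$ and put $t=t_{H^*,i}$. The rows $f(zH)$ and $f(t_{G,k})$ have entries in $F^{d-2}$, so we may apply $f$ and Lemma \ref{lemcancel} once more. For the pair $(H^*,i)$ this gives
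\[f(\lambda_iz-tH^*)=\big(\lambda_if(zH)-f(t)\big)H^*\in F^{d-3}_H.\]
The row $\lambda_iz-tH^*$ lies in $Q^{d-1}_H$, hence in $Q^{d-3}_H$ by the minimality of $d$. Multiplying by $H$ gives $\lambda_izH-t\in Q^{d-2}_{H^*}$. Thus $zH\in Q^{d-2}_{H^*}$, contrary to \eqref{eqz}.
\end{proof}

\begin{proposition}\label{propV}
The assignment $x\mapsto[xB]$ defines an isomorphism $M(\Pi)\to V(B)$.
\end{proposition}
\begin{proof}
The map is well defined, because each relation has a matrix $H$ that gives an isomorphism $\bigoplus_jb_jB\to\bigoplus_ia_iB$. We must show that every finitely generated projective module has a basis, and that any two bases of a module have the same type.

A finitely generated projective module is the image of an endomorphism $f$ of a module $F$ with a basis. Give the members heights $0$ or $1$ according to parity, and apply Lemma \ref{lemreduce}. Then $f(F)=f(Q)$, and $f$ is injective on $Q$ because it preserves degrees. So $f(F)\cong Q$ has a basis.

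Now let $F$ have two bases. Give heights to the first, and apply Lemma \ref{lemreduce} to $f=\id$ and the second. This replaces the second basis by one of the same type that defines the same degrees as the first. The two bases then define the same spaces $F^d$, and hence the same spaces $D^d(F)$. By \eqref{eqcount} they have equally many members with each label, so their types agree.
\end{proof}

\section{The $V$-monoid of a weighted Leavitt path algebra}

\begin{definition}[{\cite{preusser}}]
The abelian monoid $M(E,w)$ has generators $v$ and $q^v_l$, for $v\in E^0$ and $0<l<k_v$, and relations
\begin{equation}\label{eqM}
q^v_{l-1}+(w_l(v)-w_{l-1}(v))v=q^v_l+\sum_{\substack{e\in s^{-1}(v)\\ w(e)=w_l(v)}}r(e)\qquad(1\leq l\leq k_v),
\end{equation}
in which the terms $q^v_0$ and $q^v_{k_v}$ are omitted. A morphism $\phi$ acts by $v\mapsto\phi(v)$ and $q^v_l\mapsto q^{\phi(v)}_l$, so $M$ is a functor. For $0<l<k_v$ we also define the matrix
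\[\epsilon_l(v)=\Big(\sum_{e\in s^{-1}(v),\ w(e)>w_l(v)}e_ie_j^*\Big)_{1\leq i,j\leq w_l(v)}\]
over $L_K(E,w)$.
\end{definition}

\begin{theorem}[Preusser]\label{thmm}
The matrices $\epsilon_l(v)$ are idempotent, and $v\mapsto[v]$, $q^v_l\mapsto[\epsilon_l(v)]$ defines a natural isomorphism $M\cong V\circ L_K$ of functors on row-finite weighted graphs. If $(E,w)$ is finite, then $L_K(E,w)$ is left and right hereditary.
\end{theorem}
\begin{proof}
Put $L=L_K(E,w)$. For each relation \eqref{eqM} introduce an odd generator $p^v_l$, and replace the relation by two relations equating each of its sides with $p^v_l$. Declare the old generators even. No side of \eqref{eqM} is empty, so we get a bipartite presentation $\Pi$ with $M(\Pi)=M(E,w)$. Put $B=B(\Pi)$. Part I shows that $L$ and $B$ have equivalent module categories, and Part II draws the conclusions.

\medskip\noindent
{\bf Part I.} Over either algebra, a module $N$ consists of vector spaces $Nv$ $(v\in E^0)$ and of separate data at each vertex that emits edges. Fix such a vertex $v$, write $k=k_v$ and $w_l=w_l(v)$, and put
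\[S_l=(Nv)^{w_l-w_{l-1}},\qquad R_l=\bigoplus_{e\in s^{-1}(v),\ w(e)=w_l}Nr(e)\qquad(1\leq l\leq k).\]
We abbreviate $S_1\oplus\dots\oplus S_l$ to $S_{\leq l}$, and similarly for other partial sums.

Over $L$, the datum at $v$ is an isomorphism $y\mapsto yA_v$ from $(Nv)^{w(v)}=\bigoplus_lS_l$ to $\bigoplus_lR_l$, with inverse $y\mapsto yA_v^*$. The only constraint is that $e_i$ and $e_i^*$ act as zero for $i>w(e)$. This says that $S_lA_v\subseteq R_{\geq l}$ and $R_lA_v^*\subseteq S_{\leq l}$. Identifying the two sums through $A_v$, we may describe the datum as
\begin{enumerate}
\item[(L)] a space $W=\bigoplus_lS_l=\bigoplus_lR_l$ with $S_l\subseteq R_{\geq l}$ and $R_l\subseteq S_{\leq l}$ for all $l$.
\end{enumerate}
Over $B$, write $T_l=Nq^v_l$ and $W_l=Np^v_l$. The datum at $v$ is
\begin{enumerate}
\item[(B)] a family of spaces $W_l=T_{l-1}\oplus S_l=T_l\oplus R_l$ $(1\leq l\leq k)$ with $T_0=T_k=0$.
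\end{enumerate}

Given (L), we \emph{cut} $W$ into the pieces
\[W_l=S_{\leq l}\cap R_{\geq l},\qquad T_l=S_{\leq l}\cap R_{>l}.\]
By the modular law, $S_l\subseteq R_{\geq l}$ gives $W_l=T_{l-1}\oplus S_l$, and $R_l\subseteq S_{\leq l}$ gives $W_l=T_l\oplus R_l$. So we obtain (B).

Given (B), we \emph{glue}: let $W$ be the quotient of $\bigoplus_lW_l$ that identifies the copies of each $T_l$ in $W_l$ and $W_{l+1}$. We can build $W$ upwards from $W_1=S_1$, and then attaching $W_l$ along $T_{l-1}$ adds the direct summand $S_l$. We can also build it downwards from $W_k=R_k$, and then attaching $W_l$ along $T_l$ adds the direct summand $R_l$. Hence $W=\bigoplus_lS_l=\bigoplus_lR_l$, and $W_l$ embeds in $S_{\leq l}\cap R_{\geq l}$. Since $W_l$ contains $S_l$ and $R_l$, we obtain (L).

If we cut and then glue, the inclusions $W_l\subseteq W$ induce a map from the glued space to $W$. It is the identity on every $S_l$ and $R_l$, so it is an isomorphism of data. If we glue and then cut, we get spaces $W'_l\supseteq W_l$ and $T'_l\supseteq T_l$. Equality follows by induction: if $T'_{l-1}=T_{l-1}$, then $W'_l=T_{l-1}\oplus S_l=W_l$, so $T'_l\oplus R_l=T_l\oplus R_l$ and $T'_l=T_l$.

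A homomorphism of $L$-modules induces a map on $W$ that respects both decompositions, and so restricts to the pieces. A homomorphism of $B$-modules induces maps on the $W_l$ that agree on the $T_l$, and so glue. Thus cutting and gluing at all vertices are functors, and the identifications above are natural. They form an equivalence of module categories that leaves the spaces $Nv$ unchanged.

\medskip\noindent
{\bf Part II.} In (L), the projection of $W=(Nv)^{w(v)}$ onto $R_{>l}$ along $R_{\leq l}$ is right multiplication by the matrix with entries $\sum_{w(e)>w_l}e_ie_j^*$. Since $S_{\leq l}=R_{\leq l}\oplus T_l$ by the modular law, it restricts to a projection of $S_{\leq l}=(Nv)^{w_l}$ onto $T_l$. This restriction is right multiplication by $\epsilon_l(v)$. Taking $N=L$ shows that $\epsilon_l(v)$ is idempotent. Moreover,
\[T_l=N^{w_l}\epsilon_l(v)=\Hom_L(\epsilon_l(v)L^{w_l},N)\]
naturally in $N$. By Yoneda's lemma, the equivalence matches $q^v_lB$ with $\epsilon_l(v)L^{w_l}$, and likewise $vB$ with $vL$. Proposition \ref{propV} now gives an isomorphism
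\[M(E,w)=M(\Pi)\cong V(B)\cong V(L)\]
with the stated values on the generators. It is natural in $(E,w)$, since a complete homomorphism $\phi$ carries $v$ to $\phi(v)$ and $\epsilon_l(v)$ to $\epsilon_l(\phi(v))$.

By Lemma \ref{lemher} and Part I, submodules of projective $L$-modules are projective. If $E$ is finite, then $L$ is unital and hence right hereditary. By Remark \ref{remop} it is also left hereditary.
\end{proof}

\section{Examples}

\begin{example}
Let $E$ have three vertices $u,v,x$, an edge of weight $1$ from $v$ to $u$, and an edge of weight $2$ from $v$ to $x$. This is the graph used in \cite{preusser} to refute the earlier description of the $V$-monoid. The data (B) reduce to
\[Nv=T_1\oplus Nu,\qquad T_1\oplus Nv=Nx.\]
So a module is just a pair of vector spaces $(Nu,T_1)$, and $V(L_K(E,w))\cong\N_0^2$. The classes of $u$, $q^v_1$, $v$ and $x$ are $(1,0)$, $(0,1)$, $(1,1)$ and $(1,2)$.
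\end{example}

\begin{example}
Let $E$ have one vertex $v$ and $n$ loops of weight $m$, so that $L_K(E,w)=L_K(m,n)$. Then $\Pi$ has the relations $mv=p$ and $nv=p$, and we recover Bergman's result $V(L_K(m,n))\cong\langle v\mid mv=nv\rangle$.

The case $m=n=1$ shows why we insert $p$. Here the algebra is $K[e,e^{-1}]$. With degrees measured by word length in $e^{\pm1}$, the analogue of Lemma \ref{lemreduce} fails for multiplication by $1+e$. The shortest generators of the image are the scalar multiples of $1+e$ and $1+e^{-1}$, and these two elements have the same length although each is a one-letter multiple of the other. In $B$ we have $e=gh^*$ with $g,h\in vBp$. The corresponding elements $v+gh^*$ and $v+hg^*$ of $vB$ have degree $2$, and a swap takes either of them to $g+h$, which has degree $1$.
\end{example}

\end{document}
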